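\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}
\title[The transition theorem for ladder epochs]{A short proof of the transition theorem
for ladder epochs of random walks with small drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau^{(a)}$ be the first time at which an asymptotically stable random walk with drift $-a$
becomes negative. Wachtel found the limit of $\PP(\tau^{(a)}>n)/\PP(\tau^{(0)}>n)$, as $a\to0$ and
$n\to\infty$ together, by means of the invariance principle for conditioned random walks. We obtain
the limit and its Laplace transform directly from the Sparre Andersen identity, by dominated
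convergence. No functional limit theorem is needed. The proof also supplies a constant factor which
has to be added to the original statement when the driftless walk can return exactly to zero.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\subsection{Background and purpose}
Consider a random walk $S_0=0$, $S_n=X_1+\dots+X_n$, whose steps are independent copies of a
random variable $X$ with $\EE X=0$. For $a\geq0$ put
$$
\tau^{(a)}:=\min\{k\geq1:S_k-ka<0\},\qquad \bar\tau:=\min\{k\geq1:S_k\leq0\}.
$$
The law of $\tau^{(a)}$ is given by the Sparre Andersen identity (see \cite[Ch.~XII, \S7]{Fel}):
\begin{equation}\label{SA}
Q_a(z):=\sum_{k=0}^\infty z^k\PP(\tau^{(a)}>k)
=\exp\Bigl\{\sum_{k=1}^\infty\frac{z^k}{k}\PP(S_k\geq ka)\Bigr\},\quad 0<z<1.
\end{equation}
If $\PP(S_k\geq0)\to\rho\in(0,1)$, then \eqref{SA} and a Tauberian theorem show that
$\PP(\tau^{(0)}>n)$ varies regularly with index $\rho-1$, see Rogozin \cite{Rog}. For $a>0$ the tail
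is much lighter, since $\EE\tau^{(a)}<\infty$.

Wachtel \cite[Theorem~1]{Wac} described the passage from one regime to the other for
asymptotically stable walks. He deduces the existence of the limit of
$\PP(\tau^{(a)}>n)/\PP(\tau^{(0)}>n)$ from Doney's theorem \cite{Don} that the walk conditioned to
stay positive converges to the stable meander. He then uses Rogozin's theorem to pass to the limit in
a recursion for $\PP(\tau^{(a)}>n)$, and solves the resulting integral equation. The first step also
calls for an estimate near time zero. The meander starts on the line above which it has to stay, so
the event in question is not a continuity set.

The purpose of this note is to show that the whole theorem follows from \eqref{SA} and the
convergence in law of the normalised sums. We divide $Q_a(e^{-\lambda/n})$ by $Q_0(e^{-1/n})$ and write
the logarithm of the quotient as three series, to each of which dominated convergence applies. This
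one computation yields the numerator, the denominator and the formula for the limit. Conditioned
walks, meanders and Rogozin's theorem are not used, and no equation has to be solved. The only
estimate is a standard concentration bound, which we prove.

Several of the ideas have earlier sources. For $a=0$ the argument is the classical Tauberian one.
Treating a Wiener--Hopf exponent as a Riemann sum in the small drift limit goes back to a heuristic
of Kingman, which Shneer and Wachtel \cite{SW} made rigorous for the maximum of the walk.
Chaumont and Doney \cite{CD} pass to the limit in Fristedt's formula in a similar way to prove
convergence of ladder processes. Their normalisation is built from the drifting walk itself, whereas
here the point is to compare with the driftless walk. For the binomial walk, Bauer, Godr\`eche and
Luck \cite{BGL} compared the nearly critical series in \eqref{SA} with the critical one, and studied
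the difference between strict and weak inequalities.

\subsection{Transition phenomena}
We write $X\in\mathcal D(\alpha,\beta)$, where $1<\alpha\leq2$ and $|\beta|\leq1$, if there are
numbers $c_n>0$ such that $S_n/c_n$ converges in law to $Y(1)$. Here $Y$ is the stable L\'evy process
with
$$
\EE e^{isY(t)}=\exp\Bigl\{-bt|s|^\alpha\Bigl(1-i\beta\,\mathrm{sgn}(s)\tan\frac{\pi\alpha}{2}\Bigr)\Bigr\},
\quad b>0.
$$
The scale $b$ depends on the choice of $\{c_n\}$, and every choice is allowed. For instance,
$\EE X^2=1$ and $c_n=\sqrt n$ give $b=1/2$. Set
$$
\rho:=\PP(Y(1)>0)\in(0,1),\qquad \gamma:=1-1/\alpha .
$$
We recall that $Y(t)$ is distributed as $t^{1/\alpha}Y(1)$, that $Y(1)$ is integrable and has no
atoms, and that $\{c_n\}$ is regularly varying with index $1/\alpha$, see \cite[Ch.~XVII]{Fel}.

\begin{theorem}\label{main}
Suppose $X\in\mathcal D(\alpha,\beta)$. Then
$$
\theta:=\exp\Bigl\{-\sum_{k=1}^\infty\frac{\PP(S_k=0)}{k}\Bigr\}>0,
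$$
and there is a continuous distribution function $F$, depending only on the law of $Y$, with the
following property. If $a>0$ and $n$ vary so that
\begin{equation}\label{regime}
n\to\infty\quad\text{and}\quad an/c_n\to u\in[0,\infty),
\end{equation}
then
\begin{equation}\label{limit}
\frac{\PP(\tau^{(a)}>n)}{\PP(\tau^{(0)}>n)}\to\theta\,(1-F(u))
\qquad\text{and}\qquad
\frac{\PP(\tau^{(a)}>n)}{\PP(\bar\tau>n)}\to1-F(u).
\end{equation}
The function $F$ is determined by $F(0)=0$ and the identity, valid for all $\lambda\geq0$,
\begin{equation}\label{transform}
\int_0^\infty e^{-\lambda t}t^{\rho-1}\bigl(1-F(t^\gamma)\bigr)dt
=C\exp\Bigl\{-\int_0^\infty\frac{1-e^{-\lambda t}}{t}\PP(Y(t)>t)dt\Bigr\}.
\end{equation}
The constant here equals
\begin{equation}\label{constant}
C=\Gamma(\rho)\exp\Bigl\{\int_0^\infty\frac{\PP(Y(t)>t)-\rho e^{-t}}{t}dt\Bigr\}.
\end{equation}
\end{theorem}

If $\PP(S_k=0)=0$ for all $k\geq1$, then $\theta=1$ and $\bar\tau=\tau^{(0)}$ almost surely, and this
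is exactly \cite[Theorem~1]{Wac}, together with the value of $C$. For the other walks the statement
in \cite{Wac} needs the following correction.

\begin{remark}
In \cite{Wac} the first relation in \eqref{limit} is stated without $\theta$. The factor cannot be
omitted. For the simple symmetric walk $\tau^{(0)}$ is odd, so for every $a>0$ and every even $n\geq2$,
$$
\PP(\tau^{(a)}>n)\leq\PP(\bar\tau>n)=\tfrac12\PP(\tau^{(0)}>n-1)=\tfrac12\PP(\tau^{(0)}>n),
$$
while $1-F(0)=1$. The proof in \cite{Wac} identifies $\{\tau^{(0)}>n\}$ with
$\{\min_{1\leq k\leq n}S_k>0\}=\{\bar\tau>n\}$. With that reading its assertion is the second relation
in \eqref{limit}, which we prove for all walks, lattice or not.
\hfill$\diamond$
\end{remark}

Section~\ref{s.aux} contains two lemmas of a standard kind, neither of which concerns ladder epochs.
Theorem~\ref{main} is proved in Section~\ref{s.proof}.

\section{A concentration bound and an inversion lemma}\label{s.aux}
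The letter $K$ stands for finite constants whose values may change. Fix $\kappa\in(1/\alpha,1)$.
Potter's bound for regularly varying sequences \cite[Theorem~1.5.6]{BGT} gives
\begin{equation}\label{Potter}
c_k/c_m\leq K(k/m)^\kappa,\quad 1\leq m\leq k.
\end{equation}
The first lemma is well known, and the method of proof is Esseen's \cite{Ess}.

\begin{lemma}\label{conc}
If $X\in\mathcal D(\alpha,\beta)$, then $\PP(|S_k|\leq h)\leq Kh/c_k$ for all $k\geq1$ and $h\geq1$.
\end{lemma}
\begin{proof}
Let $\varphi(s):=\EE e^{isX}$. For $s>0$ let $m=m(s)$ be the first index with $sc_m\geq1$. As
$s\downarrow0$ we have $m\to\infty$ and $1\leq sc_m<c_m/c_{m-1}\to1$. Hence $sS_m$ converges in law to
$Y(1)$, and $|\varphi(s)|^m\to e^{-b}$. Choose $\delta\in(0,1]$ such that $sc_m\leq2$ and
$|\varphi(s)|^m\leq e^{-b/2}$ for $0<s\leq\delta$.

If $1/c_k\leq s\leq\delta$, then $m\leq k$, and $sc_k\leq2c_k/c_m\leq Kk/m$ by \eqref{Potter}. For
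these $s$ we get $|\varphi(s)|^k\leq e^{-bk/(2m)}\leq e^{-sc_k/K}$. Therefore
$$
\int_0^\delta|\varphi(s)|^kds\leq\frac1{c_k}+\int_0^\infty e^{-sc_k/K}ds\leq\frac{K}{c_k}.
$$
The function $w(x):=\int_{-1}^1(1-|s|)e^{isx}ds=2(1-\cos x)/x^2$ is non-negative and exceeds $1/2$
on $[-1,1]$. Consequently,
\[
\PP(|S_k|\leq h)\leq2\EE w(\delta S_k/h)\leq\frac{4h}{\delta}\int_0^{\delta/h}|\varphi(s)|^kds
\leq\frac{Kh}{c_k}.\qedhere
\]
\end{proof}

Write $\widehat f(\lambda):=\int_0^\infty e^{-\lambda t}f(t)dt$. We use the uniqueness theorem for
Laplace transforms and the continuity theorem \cite[Ch.~XIII, \S1]{Fel}. The latter says that if the
Laplace transforms of measures on $[0,\infty)$ converge to a finite limit for every $\lambda>0$, then
the limit is the transform of a measure, and the distribution functions converge to that of this
measure at its continuity points.

The next lemma is the usual monotone density argument, compare \cite[Theorem~1.7.2]{BGT}. In our
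application the convolution equation in its proof is the integral equation of \cite{Wac}. We need it
only to exclude jumps.

\begin{lemma}\label{inv}
Let $f_j:(0,\infty)\to[0,\infty)$ be non-increasing functions such that
$\widehat f_j(\lambda)\to L(\lambda)<\infty$ for all $\lambda>0$. Assume that $L(\infty)=0$ and that
$-L'=L\widehat p$ for some bounded continuous $p\geq0$. Then $f_j(t)\to g(t)$ for every $t>0$, where
$g$ is continuous on $(0,\infty)$ and $\widehat g=L$.
\end{lemma}
\begin{proof}
By the continuity theorem, $U_j(t):=\int_0^tf_j(s)ds\to U(t)$ at the continuity points of the
distribution function $U$ of a measure with transform $L$. The function $U$ inherits concavity from
the $U_j$, and $U(0)=L(\infty)=0$. Thus $U(t)=\int_0^tg(s)ds$ with a non-increasing $g\geq0$, and
$\widehat g=L$.

By the uniqueness theorem, the equality $-L'=L\widehat p$ means that
$$
tg(t)=\int_0^tg(s)p(t-s)ds\quad\text{for almost all }t>0.
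$$
The right hand side is continuous, so the monotone function $g$ has no jumps. It remains to let
$j\to\infty$ and then $h\downarrow0$ in the inequalities
\[
\frac{U_j(t+h)-U_j(t)}{h}\leq f_j(t)\leq\frac{U_j(t)-U_j(t-h)}{h}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s.proof}
\subsection{Convergence of the transforms}
Take a sequence of pairs $(a,n)$ satisfying \eqref{regime}. Then $a\to0$, because $c_n/n\to0$.
Consider the non-increasing functions
$$
f_{a,n}(t):=\frac{n\PP(\tau^{(a)}>nt)}{Q_0(e^{-1/n})},
\quad\text{for which}\quad
\widehat f_{a,n}(\lambda)=\frac{1-e^{-\lambda/n}}{\lambda/n}\cdot
\frac{Q_a(e^{-\lambda/n})}{Q_0(e^{-1/n})}.
$$
Fix $\lambda>0$. Cutting the interval $[0,ka)$ at the point $1$, we have
$\PP(S_k\geq ka)=\PP(S_k\geq0)-A_k-B_k$, where
$$
A_k:=\PP(0\leq S_k<\min\{1,ka\}),\qquad B_k:=\PP(1\leq S_k<ka).
$$
So, by \eqref{SA},
\begin{equation}\label{three}
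\begin{split}
\log\frac{Q_a(e^{-\lambda/n})}{Q_0(e^{-1/n})}
&=\sum_{k\geq1}\frac{e^{-\lambda k/n}-e^{-k/n}}{k}\PP(S_k\geq0)\\
&\quad-\sum_{k\geq1}\frac{e^{-\lambda k/n}}{k}A_k-\sum_{k\geq1}\frac{e^{-\lambda k/n}}{k}B_k
=:\Sigma_1-\Sigma_2-\Sigma_3.
\end{split}
\end{equation}
We apply dominated convergence to each series. The first and the third are regarded as integrals,
by means of $\sum_{k\geq1}x_k=\int_0^\infty nx_{\lceil nt\rceil}dt$. For fixed $t>0$ and
$k=\lceil nt\rceil$, the variable $S_k/c_n$ converges in law to $Y(t)$, and $ka/c_n\to ut$. Hence
$$
\PP(S_k\geq0)\to\rho\quad\text{and}\quad B_k\to\PP(0<Y(t)<ut).
$$

In $\Sigma_1$ the modulus of the integrand is at most $|\lambda-1|e^{-\min\{\lambda,1\}t}$. Therefore
$$
\Sigma_1\to\rho\int_0^\infty\frac{e^{-\lambda t}-e^{-t}}{t}dt=-\rho\log\lambda.
$$

In $\Sigma_2$ we have $A_k\to\PP(S_k=0)$ for each fixed $k$, and $A_k\leq K/c_k$ by Lemma~\ref{conc}.
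Since $\sum_k1/(kc_k)<\infty$, it follows that $\theta>0$ and
$$
\Sigma_2\to-\log\theta.
$$

In $\Sigma_3$ we have $B_k=0$ unless $ka>1$. Thus Lemma~\ref{conc} and \eqref{Potter} give, for
$k\leq n$,
$$
B_k\leq K\frac{ka}{c_k}=K\,\frac{an}{c_n}\,\frac kn\,\frac{c_n}{c_k}\leq K\Bigl(\frac kn\Bigr)^{1-\kappa}.
$$
The final bound is trivially true for $k>n$ as well. So the integrand is at most
$Kt^{-\kappa}e^{-\lambda t}$, and
$$
\Sigma_3\to\int_0^\infty\frac{e^{-\lambda t}}{t}\PP(0<Y(t)<ut)dt<\infty.
$$

Inserting the three limits into \eqref{three}, we obtain
$\widehat f_{a,n}(\lambda)\to\theta L_u(\lambda)$, where
\begin{equation}\label{L}
L_u(\lambda):=\lambda^{-\rho}\exp\Bigl\{-\int_0^\infty\frac{e^{-\lambda t}}{t}\PP(0<Y(t)<ut)dt\Bigr\}.
\end{equation}
For $a=0$ only $\Sigma_1$ is present, so $\widehat f_{0,n}(\lambda)\to\lambda^{-\rho}=L_0(\lambda)$.

\subsection{Convergence of the tails}
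By \eqref{L}, $L_u(\infty)=0$ and $-L_u'=L_u\widehat p_u$, where
$$
p_u(t):=\rho-\PP(0<Y(t)<ut)=\PP(Y(t)>ut)=\PP(Y(1)>ut^\gamma)
$$
is bounded and continuous. Lemma~\ref{inv} shows that $f_{a,n}\to\theta g_u$ and $f_{0,n}\to g_0$
pointwise, where $g_u$ is the continuous function with transform $L_u$. In particular,
$g_0(t)=t^{\rho-1}/\Gamma(\rho)$. Dividing, we get
\begin{equation}\label{ratio}
\frac{\PP(\tau^{(a)}>nt)}{\PP(\tau^{(0)}>nt)}\to\theta\,\Gamma(\rho)t^{1-\rho}g_u(t),\quad t>0.
\end{equation}
For $t=1$ this is the first relation in \eqref{limit}, with $F(u):=1-\Gamma(\rho)g_u(1)$. Note that
$F(0)=0$ and $F\leq1$.

For fixed $n$ we have $\PP(\tau^{(a)}>n)\uparrow\PP(\bar\tau>n)>0$ as $a\downarrow0$. So we can choose
$a_n\in(0,1/n)$ with $\PP(\tau^{(a_n)}>n)\sim\PP(\bar\tau>n)$. The first relation in \eqref{limit}, with
$u=0$, now gives $\PP(\bar\tau>n)\sim\theta\PP(\tau^{(0)}>n)$. This proves the second relation.

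\subsection{The function $F$}
Since $a\lfloor nt\rfloor/c_{\lfloor nt\rfloor}\to ut^\gamma$, we may apply \eqref{limit} to the pairs
$(a,\lfloor nt\rfloor)$. Hence the limit in \eqref{ratio} also equals $\theta(1-F(ut^\gamma))$, that is,
$\Gamma(\rho)g_u(t)=t^{\rho-1}(1-F(ut^\gamma))$. It follows that $F$ is continuous on $(0,\infty)$ and
that
\begin{equation}\label{final}
\int_0^\infty e^{-\lambda t}t^{\rho-1}\bigl(1-F(ut^\gamma)\bigr)dt=\Gamma(\rho)L_u(\lambda),
\quad\lambda>0.
\end{equation}
The function $F$ is non-decreasing, because $\tau^{(a)}$ is non-increasing in $a$. By \eqref{L},
$L_u(1)\to1$ as $u\downarrow0$ and $L_u(1)\to0$ as $u\to\infty$. So \eqref{final} with $\lambda=1$
gives $F(0+)=0$ and $F(\infty)=1$. Thus $F$ is a continuous distribution function.

Finally, take $u=1$ and write $-\log\lambda=\int_0^\infty(e^{-\lambda t}-e^{-t})t^{-1}dt$ in \eqref{L}:
\begin{align*}
\log L_1(\lambda)&=\int_0^\infty\frac{e^{-\lambda t}p_1(t)-\rho e^{-t}}{t}dt\\
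&=\int_0^\infty\frac{p_1(t)-\rho e^{-t}}{t}dt-\int_0^\infty\frac{1-e^{-\lambda t}}{t}p_1(t)dt.
\end{align*}
The splitting is legitimate, since $p_1(t)\leq t^{-\gamma}\EE|Y(1)|$ makes the last integral finite.
Thus \eqref{final} becomes \eqref{transform} with the constant \eqref{constant}. The case $\lambda=0$
follows by monotone convergence. By the uniqueness theorem, \eqref{transform} determines the continuous
function $(1-F)/C$, and the condition $F(0)=0$ then determines both $C$ and $F$. \qed

\end{document}
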